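\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\boldsymbol{\delta}}

\title{Half the Precision Suffices: Degrees of Freedom of $K$-User Interference and Broadcast Channels with Mixed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks with mixed channel state information at the transmitters (CSIT): past channels are known exactly, and the present channel is known up to an error of variance $P^{-\alpha}$ at power $P$. We prove that for every $K\ge3$, the $K$-user interference channel keeps all of its $K/2$ degrees of freedom (DoF) if and only if $\alpha\ge1/2$. Without the outdated CSIT, $\alpha=1$ is necessary. For every $\alpha$, the DoF per user tend to $\min\{\alpha,1/2\}$ as $K$ grows. With $M$ antennas per transmitter, $N$ per receiver and enough users, the threshold is $M/(M+N)$ and the limit is $\min\{\alpha N,MN/(M+N)\}$. The same method shows that a broadcast channel with $M\ge2$ antennas and $M<K\le2M$ single-antenna users has its full $M$ DoF if and only if $\alpha\ge M/K$. The outer bounds hold for arbitrary, not necessarily linear, codes.
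\end{abstract}

\section{Introduction}
What interference alignment can deliver depends on what the transmitters know about the channel. For the single-antenna $K$-user interference channel (IC) with fading that is independent over time, three cases have received most of the attention.
\begin{enumerate}
\item {\bf Perfect current CSIT.} The sum DoF are $K/2$ \cite{CJ}.
\item {\bf Imperfect current CSIT.} If the estimation error has variance $P^{-\alpha}$, aligning on the estimates gives $\alpha K/2$ DoF \cite{TB,KV}.
\item {\bf Outdated CSIT.} More than one DoF is achievable \cite{MJS,AGK,KC}, but the bound of Maddah-Ali and Tse \cite{MAT} forces the DoF per user to zero as $K$ grows.
\end{enumerate}
A transmitter that predicts the channel from delayed feedback has the last two kinds of knowledge at once. Kobayashi et al.\ \cite{KYGY} introduced this mixed CSIT model. Gou and Jafar \cite{GJ} and Yang et al.\ \cite{YKGY} solved it for the two-user multiple-input single-output (MISO) broadcast channel (BC). Their answer is a straight line,\footnote{Our $\alpha$ is the quality exponent of the estimate. In \cite{GJ} it is called $\alpha'$, and $\alpha$ stands for $1-\alpha'$.}
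\begin{equation}\label{line}
d(\alpha)=(1-\alpha)\,d(0)+\alpha\,d(1).
\end{equation}
De Kerret et al.\ \cite{QMAT} proved the same rule for $K$ users and at least $K$ transmit antennas, and Yi et al.\ \cite{YYGK} solved the two-user multiple-antenna BC and IC. In all these channels, zero-forcing is optimal under perfect CSIT. We ask how the two kinds of CSIT combine when a transmitter has too few antennas to zero-force at all the receivers.

\subsection{Overview of results}
For a large IC, the rule \eqref{line} would predict $\alpha/2$ DoF per user. This is also the best rate we know of in the literature. We show that the true value is
\[
\lim_{K\to\infty}\frac{d}{K}=\min\Big\{\alpha,\frac12\Big\}.
\]
The corner of this curve is exact at every finite $K\ge3$: the full $K/2$ DoF are available if and only if $\alpha\ge1/2$. If the outdated CSIT is withdrawn, they are available only at $\alpha=1$. So outdated CSIT, which alone is worth nothing per user in the limit, halves the number of digits to which the current channel must be known.

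We obtain the corresponding results for arbitrary numbers of antennas. We also treat the MISO BC with more users than antennas. There, Chen, Yang and Elia \cite{CYE} showed that $M$ DoF require $\alpha\ge M/K$. We show that this is sufficient for all $K\le2M$, whereas applying \cite{QMAT} to $M$ of the users requires $\alpha=1$.

It is known in several networks that \emph{perfect} current CSIT is needed only for a fraction of the time \cite{LH,CYE,LTH,JA}. Those schemes cancel interference down to the noise in the well-informed slots. The present model has no such slots.

\subsection{The achievable scheme: key ideas}
Consider the single-antenna IC with $\alpha=1/2$.

\subsubsection{Ergodic alignment}
In the scheme of Nazer et al.\ \cite{NGJV}, the transmitters send their symbols once, and repeat them when the cross gains match those of the first slot. Each receiver combines its two observations to cancel the interference. With imperfect current CSIT the match is only approximate. Interference of power $P^{1-\alpha}$ remains, and a user gains $\alpha\log P$ bits in two slots.

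\subsubsection{The new scheme}
We remove the channel gains from the quantity that has to be repeated. For an integer matrix $m$, write $\bH^m=\prod_{k,i}h_{ki}^{m_{ki}}$. After a block of slots, transmitter $i$ knows the channel exactly and computes the moments $\tau_i[m]=\sum_t\bH(t)^mx_i(t)$ of its own input. Let $e_{ki}$ be the matrix with a single one in position $(k,i)$. Then
\[
\sum_i\tau_i[m+e_{ki}]=\sum_t\bH(t)^my_k(t)+\text{noise}.
\]
All coefficients on the left equal one. The identity therefore survives rounding and reduction modulo an integer, and the sum can be computed over the air one digit at a time. This requires only enough current CSIT for one digit. If the moments are instead formed with $h_{kk}+1$ in place of $h_{kk}$, the two sides differ by the moments of $x_k$, and receiver $k$ learns those moments free of interference.

Each input now has two layers. The upper half of the power levels carries the reduced moments of the previous block, and the lower half carries new data. Through the estimation error, the upper layers leak into the lower half at the full strength of the data. This does no harm, because the next block carries the moments of the \emph{whole} input. The leakage is cancelled together with the rest of the interference, and each user gains half a DoF in every slot.

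The monomial construction is due to Cadambe and Jafar \cite{CJ}, and its use for computing integer sums over fading channels to Niesen, Nazer and Whiting \cite{NNW}. Sending a digital description of the past alongside new data follows \cite{GJ,YKGY,YYGK}. The new step is to use the monomials twice, once with the exact past channel and once with the estimated present one.

\section{System Model}
A network with $n_T$ transmit antennas and $n_R$ receive antennas is described by
\[
\by(t)=\bH(t)\bx(t)+\bz(t),\qquad \bH(t)=\hat\bH(t)+\tilde\bH(t).
\]
The entries of $\hat\bH(t)$, $\tilde\bH(t)$ and $\bz(t)$ are independent of one another and over time. Their laws are $\mathcal{CN}(0,1-\sigma^2)$, $\mathcal{CN}(0,\sigma^2)$ and $\mathcal{CN}(0,1)$, where
\[
\sigma^2=P^{-\alpha},\qquad 0\le\alpha\le1 .
\]
The $k$th rows of the three matrices $\bH,\hat\bH,\tilde\bH$ are $\bh_k,\hat\bh_k,\tilde\bh_k$. Each antenna has average power at most $P$. There are $K$ independent uniform messages $W=(W_1,\dots,W_K)$, and receiver $k$ wants $W_k$. We consider two networks.
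\begin{itemize}
\item In the {\bf $M\times N$ IC}, transmitter $k$ has $M$ antennas and knows only $W_k$. Each receiver has $N$ antennas.
\item In the {\bf MISO BC}, one transmitter with $M$ antennas knows all messages. Each receiver has one antenna.
\end{itemize}
Under mixed CSIT, a transmitter's input at time $t$ is a function of its messages, of $\hat\bH(1),\dots,\hat\bH(t)$, and of $\bH(1),\dots,\bH(t-1)$. ``Without outdated CSIT'' means that the last list is removed. As in \cite{MAT,GJ,QMAT}, the receivers have global channel knowledge: for a code of length $n$ they know $\Omega=(\hat\bH^n,\tilde\bH^n)$ when they decode.

The sum DoF are $d=\lim_{P\to\infty}C_\Sigma(P)/\log P$, where $C_\Sigma$ is the sum capacity. Our lower bounds hold for the limit inferior and our upper bounds for the limit superior. Logarithms are to base two, and $L_K=1+\frac12+\dots+\frac1K$. We write $X=O_p(s)$ if $X/s$ is bounded in probability as $P\to\infty$.

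\subsection{An equivalent model}
One of our schemes is easier to describe if the transmitter can look a little way ahead at the estimates. Define the \emph{preview} $\check\bH(t)$ to be $\hat\bH(t)$ rounded entrywise to $\sigma(\mathbb Z+\mathrm i\mathbb Z)$ if $\|\hat\bH(t)\|\le\log P$, and zero otherwise. It takes finitely many values for each $P$, and $\bH(t)-\check\bH(t)=O_p(\sigma)$.

A \emph{round scheme} consists of $\rho$ rounds of $s$ slots, with $\rho$ and $s$ independent of $P$, and has peak power at most $P$. An input may depend on the transmitter's messages, the channels and estimates of earlier rounds, the estimate in its own slot, and the previews of all slots in its round. The next lemma, which sorts slots by state as in \cite{NGJV}, shows that previews come for free.

\begin{lemma}\label{preview}
Suppose a round scheme carries a uniform message with $P^{\ell_k+o(1)}$ values to each user $k$, with error probability tending to zero as $P\to\infty$. Then $d\ge\sum_k\ell_k/(\rho s)$ under mixed CSIT.
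\end{lemma}
\begin{proof}
Fix $P$ and $\epsilon>0$, and run $\nu$ copies of the scheme together, one round at a time. At the start of a round, use common randomness to draw i.i.d.\ previews for all $\nu s$ slots. Give each of the next $\lceil(1+\epsilon)\nu s\rceil$ channel uses to the first unserved slot whose preview equals its own, and leave it idle if there is none. This rule is causal and every node can follow it. The order in which the slots of a round are served does not affect their inputs.

By the law of large numbers, all slots are served with probability tending to one as $\nu\to\infty$. Given all previews, the assigned channels are independent and have the correct conditional laws. Outside an event of vanishing probability, the copies therefore act as $\nu$ independent uses of the round scheme. Let $P_e$ be its error probability. By Fano's inequality, independent random outer codes across the copies achieve $(1-P_e)(\ell_k+o(1))\log P-1$ bits per copy for user $k$. Fix a good value of the common randomness, and let $P\to\infty$ and then $\epsilon\to0$.
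\end{proof}

\section{Results}
Put $K_0=(M+N)/\gcd(M,N)$. With perfect CSIT and $K\ge K_0$, the $M\times N$ IC has $KMN/(M+N)$ DoF \cite{CJ,GJ2,GMK}.

\begin{theorem}\label{ic}
Consider the $K$-user $M\times N$ IC with mixed CSIT.
\begin{enumerate}
\item[(a)] Suppose that $M=N$ and $K\ge3$, or that $K\ge2K_0$. Then
\[
d=\frac{KMN}{M+N}\quad\text{if and only if}\quad\alpha\ge\frac{M}{M+N}.
\]
\item[(b)] For all $K,M,N$ and $\alpha$,
\[
\min\Big\{\alpha N,\frac{MN}{M+N}\Big\}\le\frac dK\le\alpha N+\frac{(1-\alpha)N}{L_K}.
\]
As $K\to\infty$, $d/K$ converges to the left side.
\item[(c)] Without outdated CSIT, if $M=N=1$ and $K\ge3$, then $d\le K(6+\alpha)/14$. In particular, $K/2$ DoF then require $\alpha=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{bc}
For the MISO BC with mixed CSIT and $2\le M<K$,
\[
d\ge\min\{M,\alpha K,2\alpha M\}\qquad\text{and}\qquad d\ge\min\Big\{\alpha K,\frac{MK}{M+K}\Big\}.
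\]
If $K\le2M$ or $\alpha\ge1/2$, then $d=M$ if and only if $\alpha\ge M/K$.
\end{theorem}

The necessity in Theorem \ref{bc} is known. For this model, summing the bounds of \cite[Theorem 1]{CYE} gives
\begin{equation}\label{cye}
d\le d_0+\Big(1-\frac{d_0}{M}\Big)\alpha K,\qquad d_0=\frac{K}{\sum_{k=1}^K1/\min\{k,M\}}<M .
\end{equation}
The right side is less than $M$ when $\alpha K<M$. Also $d\le M$ always, and $d_0\le K/L_M$. Hence, if $K\le2M$, or $\alpha\ge1/2$, or $\alpha\le M/(M+K)$, the DoF per user are within $1/L_M$ of $\min\{\alpha,M/K\}$.

\section{Outer bounds}
Fix a sequence of reliable codes of length $n$. For a set $A$ of users, $W_A$ denotes their messages, $Y_A$ their outputs over all $n$ slots, and $d_A$ their sum rate divided by $\log P$. Write
\[
\I(X;Y|Z)=\frac{I(X;Y|Z,\Omega)}{n\log P}.
\]
The sign $\lesssim$ means $\le$ up to a term that vanishes when $n\to\infty$ and then $P\to\infty$. Discrete and differential entropies are written $\mathrm H$ and $\mathrm h$.

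\subsection{Resampling the messages}
\begin{lemma}\label{ent}
Let $\xi(t)=\bh(t)\bv(t)+z(t)$, where $\bh(t)$ is a row of $\bH(t)$ or $\hat\bH(t)$, $z(t)\sim\mathcal{CN}(0,1)$, and $\frac1n\sum_t\E\|\bv(t)\|^2=O(P)$. Whatever the dependence among these variables,
\[
\mathrm h(\xi^n)\le\sum_t\E\log(1+\|\bv(t)\|^2)+n\,O(\log\log P).
\]
\end{lemma}
\begin{proof}
Let $\eta=1/\log P$. Comparison with the probability density $\frac\eta\pi(1+|\xi|^2)^{-1-\eta}$ gives
$\mathrm h(\xi(t))\le(1+\eta)\E\log(1+|\xi(t)|^2)+\log(\pi/\eta)$.
By Cauchy--Schwarz, $1+|\xi|^2\le(1+\|\bh\|^2+|z|^2)(1+\|\bv\|^2)$. By Jensen's inequality, $\eta\sum_t\E\log(1+\|\bv(t)\|^2)=O(n)$. Sum over $t$.
\end{proof}

Let the receivers in $A$ have $a$ antennas in total. Lemma \ref{ent} gives $\I(W;Y_A)\lesssim a$, so Fano's inequality yields
\begin{equation}\label{FA}
F_A:=\I(W;Y_A|W_A)\lesssim a-d_A .
\end{equation}

Let $U$ be side information such that $(W,U,\hat\bH^n)$ is independent of $(\tilde\bH^n,\bz^n)$. The main example is $U=W_A$. Using fresh randomness, draw $W'$ from the conditional law of $W$ given $(Y_A,U,\Omega)$. Let $\bx'(t)$ be the input that $W'$ produces under the same $\Omega$, and put
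\[
\Delta(t)=\bx(t)-\bx'(t),\qquad \lambda=\frac1{n\log P}\sum_t\E\log(1+\|\Delta(t)\|^2).
\]
The two inputs look alike at $A$. If they are far apart, this coincidence reveals a great deal about the estimation error. The next lemma makes that precise. It is related to the aligned image sets of Davoodi and Jafar \cite{DJ}, and the conditional copy is the device of Zhang and Yeung \cite{ZY}.

\begin{lemma}\label{spread}
$\lambda\lesssim\alpha+\I(W;Y_A|U)/a$.
\end{lemma}
\begin{proof}
Let $\Theta=(W,W',U,\hat\bH^n)$. We bound $I(\tilde\bH^n;\Theta)$ from both sides. The tuple $(W',Y_A,U,\Omega)$ has the same law as $(W,Y_A,U,\Omega)$. In particular $I(\tilde\bH^n;W'|U,\hat\bH^n)=0$, and so
\begin{align}
I(\tilde\bH^n;\Theta)&=I(\tilde\bH^n;W'|W,U,\hat\bH^n)\le I(\tilde\bH^n,W;W'|U,\hat\bH^n)\notag\\
&=I(W;W'|U,\Omega)\le I(W;Y_A|U,\Omega).\label{up}
\end{align}
Put $\Theta_t=(\Theta,\tilde\bH^{t-1})$. The errors are independent across slots and rows, so
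\begin{equation}\label{low}
I(\tilde\bH^n;\Theta)\ge\sum_t\sum_kI(\tilde\bh_k(t);\Theta_t),
\end{equation}
where $k$ runs over the $a$ antennas of $A$. By causality, $\Theta_t$ determines $\Delta(t)$ and $\hat\bh_k(t)$. Fix $t$ and $k$, omit the time index, and set
\[
\psi=\frac{1+\sigma^2\|\Delta\|^2}{\big(1+|(\hat\bh_k+\tilde\bh_k)\Delta|^2\big)^2}.
\]
Under the product of the laws of $\tilde\bh_k$ and $\Theta_t$, the variable $(\hat\bh_k+\tilde\bh_k)\Delta$ is conditionally Gaussian with variance $v=\sigma^2\|\Delta\|^2$. Its density is at most $1/(\pi v)$, and $\int_{\mathbb C}(1+|\xi|^2)^{-2}d\xi=\pi$. The conditional mean of $\psi$ is thus at most $(1+v)\min\{1,1/v\}\le2$.

Under the true law, $y_k-\bh_k\bx$ and $y_k-\bh_k\bx'$ are both $\mathcal{CN}(0,1)$, so $\E|\bh_k\Delta|^2\le4$. The Donsker--Varadhan inequality and Jensen's inequality give
\[
I(\tilde\bh_k;\Theta_t)\ge\E\log\psi-\log2\ge\E\log(1+\|\Delta\|^2)-\alpha\log P-\log50 .
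\]
Insert this in \eqref{low} and compare with \eqref{up}.
\end{proof}

\begin{lemma}\label{use}
Let $B$ be a set of receivers, disjoint from $A$, with $b$ antennas in total.
\begin{enumerate}
\item[(i)] $\I(W;Y_B|Y_A,U)\lesssim b\lambda$.
\item[(ii)] In the IC, if a set $G$ of users is partitioned into sets $G_j$, then
\[
\I(W_G;Y_B|W_{G^c})\lesssim b\lambda+\sum_j\I(W_{G_j};Y_A,U).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The noise at $B$ is independent of $(W,W',Y_A,U,\Omega)$. In (i), adding $W'$ to the conditioning does not change the mutual information. Subtract the contribution of $\bx'$ from $Y_B$ and apply Lemma \ref{ent} with $\bv=\Delta$.

For (ii), let $\kappa(t)=\lceil\log(1+\|\Delta(t)\|)\rceil$. These are nonnegative integers whose means average to $O(\log P)$, so the sequence $\kappa$ has entropy $n\,O(\log\log P)$. Let $Q_j$ record, for each $t$, the cell containing the inputs of the transmitters in $G_j$, in a cubic grid of side $2^{\kappa(t)}$.

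Given $(\kappa,\Omega)$, the sequence $Q_j$ is a function of $W_{G_j}$. Given $(\kappa,\Omega,W'_{G_j})$, each of its cells has boundedly many possible values, since $\|\Delta(t)\|\le2^{\kappa(t)}$. Therefore
\begin{align*}
\mathrm H(Q_j|\kappa,\Omega)&\le I(W_{G_j};W'_{G_j}|\kappa,\Omega)+O(n)\\
&\le I(W_{G_j};W'_{G_j}|\Omega)+\mathrm H(\kappa)+O(n)\\
&\le I(W_{G_j};Y_A,U|\Omega)+n\,O(\log\log P).
\end{align*}
With $Q=(Q_j)_j$, we have
\[
I(W_G;Y_B|W_{G^c},\Omega)\le\mathrm H(\kappa)+\sum_j\mathrm H(Q_j|\kappa,\Omega)+I(W_G;Y_B|\kappa,Q,W_{G^c},\Omega).
\]
The conditioning in the last term determines $\bx(t)$ up to an error of norm $O(1+\|\Delta(t)\|)$. Apply Lemma \ref{ent} with $\bv(t)$ equal to this error.
\end{proof}

\subsection{Outer bounds for the mixed CSIT setting}
We now prove the upper bounds in Theorem \ref{ic}(a) and (b), taking $U=W_A$ throughout. By \eqref{FA} and Lemma \ref{spread},
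\begin{equation}\label{lam}
a\lambda\lesssim a\alpha+F_A\lesssim a(1+\alpha)-d_A .
\end{equation}

\paragraph{Matched sets.}
Call disjoint sets $(A,C)$ \emph{matched} if $N|A|=M|C|=a$. The channel $\bH_{AC}$ from the transmitters in $C$ to the receivers in $A$ is then square. Put $\Gamma=\bH_{CC}\bH_{AC}^{-1}$. Given $(W_{C^c},\Omega)$, the vector $\by_C-\Gamma\by_A$ equals $\bz_C-\Gamma\bz_A$ plus a known term. Hence
\[
I(W_C;Y_C|Y_A,W_{C^c},\Omega)\le n\,\E\log\det(\mathbf I+\Gamma\Gamma^\dagger)=O(n).
\]
Fano's inequality, first for $C$ and then for $A$, gives
\begin{align}
d_C&\lesssim\I(W_C;Y_A|W_{C^c}),\label{m1}\\
d_A+d_C&\lesssim\I(W_{A\cup C};Y_A|W_{(A\cup C)^c}).\label{m2}
\end{align}
If $G$ is disjoint from $A\cup C$, the chain rule, \eqref{FA} and \eqref{m1} also give
\begin{equation}\label{m3}
\I(W_G;Y_A,W_A)\le F_A-\I(W_C;Y_A|W_{C^c})\lesssim a-d_A-d_C .
\end{equation}
The right side of \eqref{m2} is $\lesssim a$. Let $\mu=\gcd(M,N)$, and average over all matched sets with $|A|=M/\mu$ and $|C|=N/\mu$. This recovers the known bound
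\begin{equation}\label{full}
d\le\frac{KMN}{M+N}\qquad(K\ge K_0).
\end{equation}

\paragraph{The threshold for $M=N$ and $K\ge3$.}
Any two single users are matched. Apply Lemma \ref{use}(ii) with $A=\{1\}$, $B=\{2\}$, $G_1=\{2\}$ and $G_2=\{3\}$. Bound its left side by \eqref{m2} and the two terms of its sum by \eqref{m3}:
\begin{equation}\label{three}
d_2+d_3\lesssim N\lambda+(N-d_1-d_3)+(N-d_1-d_2).
\end{equation}
With \eqref{lam}, this becomes $3d_1+2d_2+2d_3\lesssim N(3+\alpha)$. Averaging over ordered triples of users,
\[
d\le\frac{KN(3+\alpha)}7,
\]
which is less than $KN/2$ for $\alpha<1/2$. The arrangement of terms in \eqref{three} follows Lashgari, Avestimehr and Suh \cite{LAS}, who treated linear schemes with $\alpha=0$ and $N=1$.

\paragraph{The threshold for $K\ge2K_0$.}
Choose disjoint sets $A,B$ of size $M/\mu$ and $C,C'$ of size $N/\mu$, so that $a=b=MN/\mu$. Apply Lemma \ref{use}(ii) with the single part $G=B\cup C'$. Using \eqref{m2} for $(B,C')$ and \eqref{m3} for $(A,C)$,
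\[
d_B+d_{C'}\lesssim a\lambda+a-d_A-d_C .
\]
By \eqref{lam}, $2d_A+d_B+d_C+d_{C'}\lesssim a(2+\alpha)$. Averaging over the choices of the four sets,
\[
d\le\frac{KMN(2+\alpha)}{3M+2N},
\]
which is less than $KMN/(M+N)$ for $\alpha<M/(M+N)$.

\paragraph{Many users.}
Here we use the receiver ordering of \cite{MAT,CYE}. Write $[j]=\{1,\dots,j\}$ and $F_j=F_{[j]}$. Fano's inequality, Lemma \ref{use}(i) with $A=[j]$ and $B=\{j+1\}$, and \eqref{lam} give
\[
d_{j+1}\lesssim\I(W;Y_{[j+1]}|W_{[j]})-F_{j+1}\lesssim\frac{j+1}{j}F_j+N\alpha-F_{j+1}.
\]
Divide by $j+1$, sum over $1\le j<K$, and add $d_1\lesssim N-F_1$. The result is $\sum_jd_j/j\lesssim N+N\alpha(L_K-1)$. Averaging over the orderings of the users proves the upper bound in Theorem \ref{ic}(b). Together with \eqref{full}, it gives the upper half of the stated limit.

\subsection{Outer bound without outdated CSIT}
Let $M=N=1$, and suppose the inputs depend only on $(W,\hat\bH^n)$. Using fresh $\mathcal{CN}(0,1)$ noises, define coarse outputs and their rates by
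\[
y_k^\circ(t)=\hat\bh_k(t)\bx(t)+\sigma\sqrt P\,z_k^\circ(t),\qquad r_k=\I(W_k;Y_k^\circ).
\]
Lemma \ref{ent}, applied to $y_1^\circ/(\sigma\sqrt P)$, gives $\I(W;Y_1^\circ)\lesssim\alpha$. If $\alpha=0$, all $r_k$ vanish. Otherwise the argument for \eqref{m1} gives $r_2\lesssim\I(W_2;Y_1^\circ|W_{\{2\}^c})$. In both cases $r_1+r_2\lesssim\alpha$, and the same holds for every pair of users.

The difference $y_1-y_1^\circ$ has average power $O(\sigma^2P)$. Comparing this with the noise power of each output,
\begin{equation}\label{coarse}
\I(W;Y_1|Y_1^\circ)\lesssim1-\alpha,\qquad\I(W;Y_1^\circ|Y_1)\lesssim0 .
\end{equation}
Since the inputs do not depend on the errors, $U=(W_1,Y_1^\circ)$ is now admissible side information for $A=\{1\}$. By \eqref{coarse} and Fano's inequality,
\[
\I(W;Y_1|U)=\I(W;Y_1|Y_1^\circ)-\I(W_1;Y_1|Y_1^\circ)\lesssim1-\alpha-(d_1-r_1).
\]
Lemma \ref{spread} thus gives $\lambda\lesssim1-d_1+r_1$. The second part of \eqref{coarse} shows that $\I(W_j;Y_1,U)\lesssim\I(W_j;Y_1,W_1)$, so \eqref{three} remains valid. We obtain $3d_1+2d_2+2d_3\lesssim3+r_1$. Averaging over ordered triples gives $7d/K\le3+\alpha/2$, which is Theorem \ref{ic}(c).

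\section{Achievability}
Assume $\alpha>0$. We construct round schemes and apply Lemma \ref{preview}. The first two steps are common to all of them.

\subsection*{Parameters}
Fix positive integers $D,\rho,J$ and a number
\begin{equation}\label{gamma}
0<\gamma<\min\Big\{\frac\alpha M,\frac1{M+J}\Big\}.
\end{equation}
Put $p=\lceil P^{\gamma/2}\rceil$, $q=p^J$ and $g=\lceil\log P\rceil$. Then
\begin{equation}\label{scales}
\sigma p^M\to0,\qquad gqp^M=o(\sqrt P).
\end{equation}
Rounding, digit expansion and reduction modulo $q$ act separately on real and imaginary parts. Data symbols are taken from
\[
\cA=\{g(v+\mathrm iw):v,w\in\mathbb Z,\ 0\le v,w<q/g^2\},\qquad|\cA|=P^{J\gamma+o(1)} .
\]

Let $\cM$, $\cM^+$ and $\cM^{++}$ be the sets of $n_R\times n_T$ integer matrices with entries in $[0,D-1]$, $[0,D]$ and $[-1,D]$, respectively. Put $n_0=|\cM|$ and $n_1=|\cM^{++}|$, so that $n_0/n_1\to1$ as $D\to\infty$. An \emph{array} $\mathsf a$ assigns a number $\mathsf a_i[m]$ to each transmit antenna $i$ and each $m\in\cM^+$, and is zero for other $m$. For a receive antenna $k$, define
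\[
(S_k\mathsf a)[m]=\sum_{i}\mathsf a_i[m+e_{ki}].
\]
This vanishes outside $\cM^{++}$.

We will invert square matrices of the form $(\bG_t^m)_{m,t}$, where the exponents $m$ are distinct and the $\bG_t$ converge jointly in law, as $P\to\infty$, to independent matrices with densities. The determinant is a nonzero Laurent polynomial, because the terms of its expansion are distinct monomials. By the continuous mapping theorem, \emph{every such matrix and its inverse are $O_p(1)$}.

A round consists of $J$ blocks of $n_1$ slots. The first $n_0$ slots of a block are its \emph{data slots}. The input is
\[
\bx(t)=gq\,\bc(t)+\bu(t).
\]
The \emph{carrier} $\bc(t)$ will be $O_p(p^M)$, and is zero in the first round. The \emph{payload} $\bu(t)$ will be $O_p(q)$, and is zero in the last round and outside the data slots. An antenna sends zero if its input is undefined or exceeds the peak power. By \eqref{scales}, this happens with vanishing probability, and we count it as an error. The number of slots is fixed, so it suffices that each decoding step succeed with probability tending to one.

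\subsection*{Step 1: computing sums with the current estimate}
Each round carries $M$ arrays $\mathsf a^{(1)},\dots,\mathsf a^{(M)}$, whose entries have integer real and imaginary parts in $[0,q)$. Expand them in base $p$ as $\mathsf a^{(r)}=\sum_{j=1}^Jp^{j-1}\mathsf a^{(r,j)}$. In block $j$, set
\[
\mathsf b=\sum_{r=1}^M(n_Tp)^{r-1}\mathsf a^{(r,j)},\qquad c_i(t)=\sum_{m\in\cM^+}\hat\bH(t)^{-m}\,\mathsf b_i[m].
\]
Antenna $i$ uses only its own entries, and $\bc(t)=O_p(p^M)$. Since $\hat h_{ki}\hat\bH^{-m}=\hat\bH^{-(m-e_{ki})}$,
\[
\hat\bh_k(t)\bc(t)=\sum_{m\in\cM^{++}}\hat\bH(t)^{-m}(S_k\mathsf b)[m],
\qquad
\frac{y_k(t)}{gq}=\hat\bh_k(t)\bc(t)+O_p\Big(\sigma p^M+\frac1g\Big).
\]
The error tends to zero in probability. Receive antenna $k$ inverts the $n_1\times n_1$ matrix $(\hat\bH(t)^{-m})$ and rounds, which recovers $S_k\mathsf b$ exactly. The real and imaginary parts of $S_k\mathsf a^{(r,j)}$ lie in $[0,n_Tp)$, so they are the digits of $S_k\mathsf b$ in base $n_Tp$.

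At the end of the round, receive antenna $k$ therefore knows $S_k\mathsf a^{(r)}$ for every $r$, and $\hat\bh_k(t)\bc(t)$ for every slot $t$.

\subsection*{Step 2: forming the arrays with the outdated channel}
In each array, each receive antenna $k$ is assigned at most one \emph{request}, according to a fixed schedule. A request names a block of the previous round and a row vector $\bd(t)$ for each data slot of that block. The vector $\bd(t)$ is either a fixed coordinate vector or $\hat\bh_k(t)$.

Given a request of antenna $k$, let $\bG(t)$ be $\bH(t)$ with $\bd(t)$ added to row $k$. With $t$ ranging over the $n_0$ data slots of the named block, define
\[
\tau_i[m]=\sum_t\bG(t)^mx_i(t)\quad(m\in\cM^+),\qquad \bV=\big(\bG(t)^m\big)_{m\in\cM,\,t}.
\]
Antenna $i$ can compute $\tau_i$ from its own past input and the outdated CSIT. In the limit, $\bG(t)$ is a Gaussian matrix with one entry shifted or one row doubled. So $\bV$ and $\bV^{-1}$ are $O_p(1)$.

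For any receive antenna $l$ and $m\in\cM$, we have $(S_l\tau)[m]=\sum_t\bG(t)^m\,(\bG(t)\bx(t))_l$. Regarding sequences over the data slots as column vectors, this reads
\begin{equation}\label{moment}
S_l\tau=\bV(y_l-z_l)+\mathbf 1_{\{l=k\}}\bV(\bd\bx)\qquad\text{on }\cM .
\end{equation}

To form $\mathsf a^{(r)}$, add the arrays $\tau$ of all its requests, add a further complex array $\mathsf f^{(r)}$ specified below, round, and reduce modulo $q$. Receive antenna $k$ takes $S_k\mathsf a^{(r)}$ from Step 1. For every request in that array, including those of other antennas, it subtracts the corresponding $\bV y_k$. By \eqref{moment}, it is left with
\begin{equation}\label{out}
S_k\mathsf f^{(r)}+\bV(\bd\bx)+O_p(1)\pmod q\qquad\text{on }\cM .
\end{equation}
Here $\bV$ and $\bd$ belong to its own request, and the term is absent if it has none. The error consists of rounding and the terms $\bV z_k$.

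Suppose that $\mathsf f^{(r)}=0$, that the receiver knows $\bd\bc$, and that the entries of $\bd\bu$ lie in $\cA$. Subtracting $gq\bV(\bd\bc)$ from \eqref{out} leaves $\bV(\bd\bu)+O_p(1)$ modulo $q$. This vector is $O_p(q/g)$, so it equals its representative nearest zero with probability tending to one. Multiplying by $\bV^{-1}$ gives $\bd\bu+O_p(1)$. The points of $\cA$ are $g\to\infty$ apart, so the receiver recovers $\bd\bu$. We call this \emph{direct decoding}.

\subsection*{Step 3: choosing the payloads}
In each count below we let $D$ and $\rho$ grow after $P$, and let $\gamma$ approach its bound in \eqref{gamma}. The factors $n_0/n_1$ and $(\rho-1)/\rho$ then tend to one.

\paragraph{The interference channel.}
Take $J=N$ and $\mathsf f^{(r)}=0$. In each data slot, each antenna $i$ sends an independent symbol $u_i(t)\in\cA$. In array $r$, the $j$th antenna of each receiver requests block $j$, with $\bd$ selecting the $r$th antenna of its own transmitter. Every block of every transmit antenna is thus requested by its intended receiver. No transmitter needs another's message.

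The receiver served by antenna $i$ decodes by induction on the round. The carrier $c_i$ is zero in the first round. In later rounds it is a function of the channels, the estimates and the input $x_i$ of the preceding round, which the receiver has already reconstructed. The receiver therefore knows $c_i$. Direct decoding from the following round gives $u_i$, and hence $x_i$.

Each user receives $M$ symbols per data slot, and each symbol is worth $N\gamma$ DoF. So
\[
d\ge KMN\min\Big\{\frac\alpha M,\frac1{M+N}\Big\}.
\]
With the outer bounds, this completes the proof of Theorem \ref{ic}.

\paragraph{The broadcast channel, any $K>M$.}
Take $J=K$ and $\mathsf f^{(r)}=0$. Block $j$ serves the users $j+1,\dots,j+M$, counted modulo $K$. In each data slot, the transmitter inverts their estimated channel so that $\hat\bh_k(t)\bu(t)$ is a symbol of $\cA$ for each of them. In array $r$, user $k=j+r$ requests block $j$ with $\bd=\hat\bh_k$. This is one request per user and array. The user knows $\hat\bh_k\bc$ from Step 1, so direct decoding applies. There are $M$ symbols per data slot, each worth $K\gamma$ DoF, and so
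\[
d\ge MK\min\Big\{\frac\alpha M,\frac1{M+K}\Big\}.
\]

\paragraph{The broadcast channel, $M<K\le2M$.}
To reach $M$ DoF, the carrier must also bring new data. Each array will serve $M$ users by zero-forcing. The interference that this causes at the other $K-M$ users is cancelled by payloads sent one round \emph{earlier}.

Take $J=K-M\le M$. In array $r$ and for $j=1,\dots,J$, the user $k\in\{1,\dots,M\}$ with $k\equiv r+j\pmod M$ requests block $j$, with $\bd=\hat\bh_k$. These $J$ users are distinct, so exactly $M$ of the $K$ users have no request in that array. Each pair of a block $j$ and a user $k\le M$ occurs in exactly one request.

In every round after the first, array $r$ will deliver a data vector $w_k^{(r)}\in\cA^{\cM}$ to every user $k$. Choose $\mathsf f^{(r)}$ so that
\begin{equation}\label{zf}
S_k\mathsf f^{(r)}=w_k^{(r)}\quad\text{on }\cM,\qquad\text{for the $M$ users without a request.}
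\end{equation}
To see that a solution exists, identify vectors indexed by $\cM$ or $\cM^+$ with polynomials in indeterminates $G_{ki}$. The transpose of the linear map in \eqref{zf} sends $M$ polynomials $(\pi_k)_k$ to $(\sum_k\pi_kG_{ki})_{i=1}^M$. It is injective, since an $M\times M$ matrix of distinct indeterminates has nonzero determinant. The map in \eqref{zf} is therefore onto. It involves no channel values, so $\mathsf f^{(r)}$ can be computed a round in advance.

For the request of user $k$ in array $r$, define
\[
\phi=\big(w_k^{(r)}-S_k\mathsf f^{(r)}\big)\bmod q\qquad\text{on }\cM .
\]
Let $\check\bV$ be formed like $\bV$, but from the previews $\check\bH(t)$ with row $k$ doubled. It is known at the start of the requested block. Moreover $\bV-\check\bV=O_p(\sigma)$ and $\check\bV^{-1}=O_p(1)$. In each data slot $t$ of that block, impose
\[
\hat\bh_k(t)\bu(t)=(\check\bV^{-1}\phi)(t).
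\]
A block receives one such condition from each user $k\le M$. Together they determine $\bu(t)$, and $\bu(t)=O_p(q)$. Then
\[
\bV(\hat\bh_k\bu)=\bV\check\bV^{-1}\phi=\phi+O_p(\sigma q).
\]
Since $J\le M$, we have $\sigma q\le\sigma p^M\to0$.

A user with a request subtracts the known term $gq\bV(\hat\bh_k\bc)$ from \eqref{out}. It is left with
\[
S_k\mathsf f^{(r)}+\phi+O_p(1)\equiv w_k^{(r)}+O_p(1)\pmod q .
\]
A user without a request obtains $w_k^{(r)}+O_p(1)$ modulo $q$ by \eqref{zf}. Distinct points of $\cA$ are at least $g$ apart modulo $q$, so all users decode.

A round of $Jn_1$ slots delivers $MKn_0$ symbols, each worth $J\gamma$ DoF. Hence
\[
d\ge MK\min\Big\{\frac\alpha M,\frac1K\Big\}=\min\{\alpha K,M\}.
\]
If $K>2M$, serving only $2M$ users gives $\min\{2\alpha M,M\}$. With \eqref{cye}, this completes the proof of Theorem \ref{bc}.

\section{Conclusion}
Current and outdated CSIT can together be worth much more than the straight line \eqref{line} suggests. We found the exact precision that the $K$-user IC needs for its full DoF, and its limiting DoF per user at every precision. We also found the exact precision needed by the MISO BC with up to twice as many users as antennas.

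Two questions are not settled here. Below the thresholds, our bounds do not meet at finite $K$. For the BC with $K>2M$, we only locate the threshold between $M/K$ and $1/2$. Like other asymptotic alignment schemes, ours need very long blocks and global channel knowledge at the receivers.

\end{document}
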